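# A second-moment proof of the $n^{3/4}$ threshold in the Curie–Weiss model of self-organized criticality with an interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien determined the fluctuations of the magnetization in a Gaussian spin chain with self-adjusted temperature and interaction range $r_n$, and found a threshold at $r_n\asymp n^{3/4}$. We give one short proof of all four of his limit theorems. A change of variables turns the model into independent Gaussians reweighted by a function with values in $[0,1]$. A one-line variance bound controls this weight for every interaction range. No Fourier inversion, saddle-point analysis, or central or local limit theorem is needed. The proof also covers the whole regime $1\ll r_n\ll n^{3/4}$, as Forien conjectured.

## 1. Introduction

Let $r=r_n$ be an integer with $0<2r<n$. For $x\in\mathbb R^n$, with indices modulo $n$, put
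$$
H_n=-\frac1{2r}\sum_{i=1}^n\sum_{k=1}^r x_ix_{i+k},\qquad T_n=\frac{|x|^2}{n},\qquad S_n=\sum_{i=1}^n x_i .
$$
The model is the probability measure
$$
\mu_n(dx)\ \propto\ e^{-H_n/T_n}\,e^{-|x|^2/2}\,dx\qquad\text{on }\mathbb R^n\setminus\{0\}.
$$
Throughout, $(\xi_j)_{j\in\mathbb Z}$ are independent standard normal variables, and $\Rightarrow$ denotes convergence in law.

**Theorem.** *Under $\mu_n$, the following hold as $n\to\infty$.*

**(a)** *If $r_n/n^{3/4}\to\infty$, then*
$$
\frac{S_n}{n^{3/4}}\Rightarrow \frac{\sqrt2}{\Gamma(1/4)}\,e^{-x^4/4}\,dx .
$$

**(b)** *If $r_n/n^{3/4}\to\lambda\in(0,\infty)$, then $S_n/n^{3/4}\Rightarrow f(x^2)\,dx\big/\int_{\mathbb R}f(t^2)\,dt$, where $f$ is the density of*
$$
Z_\lambda=\sqrt2\,\xi_0-\frac{3}{2\pi^2\lambda^2}\sum_{j\ne0}\frac{\xi_j^2}{j^2}.
$$

**(c)** *If $r_n=r$ is fixed, then $S_n/\sqrt n\Rightarrow\mathcal N(0,\sigma_r^2)$, where $\sigma_r>0$ is the unique solution of*
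$$
\int_0^1\Big(\frac1{\sigma_r^{2}}+1-\frac1r\sum_{k=1}^r\cos 2\pi kt\Big)^{-1}dt=1 .
$$
*In particular $\sigma_1^2=\sqrt2+1$.*

**(d)** *If $r_n\to\infty$ and $r_n/n^{3/4}\to0$, then*
$$
\frac{S_n}{r_n^{1/3}\sqrt n}\Rightarrow\mathcal N\big(0,(2/3)^{1/3}\big).
$$

*Moreover, $\sigma_r\sim(2/3)^{1/6}r^{1/3}$ as $r\to\infty$.*

### Previous results

The mean-field version of (a) is due to Gorny [5] and Cerf and Gorny [3]; see also Gorny and Varadhan [6]. Forien [4] introduced the model above. He proved (a), (b) and (c), and he proved (d) under the extra hypothesis $r_n/\sqrt n\to\infty$. He conjectured that this hypothesis can be dropped, and predicted the asymptotics of $\sigma_r$.

I know of no proof of these four results other than his. It expresses the law of $S_n/\sqrt{T_n}$ through a weighted chi-squared sum conditioned to be less than $n$. For (a) and (b), it expands the characteristic function of this sum. For (c) and (d), the conditioning event is rare, and the proof uses Fourier inversion, a contour shift and two saddle-point analyses, each with estimates on three derivatives of the phase.

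The vector $x/\sqrt{T_n}$ follows a spherical model in the sense of Berlin and Kac [2]. For nearest-neighbour spherical models in dimension at least two, Aru and Korzhenkova [1] replace steepest descent by a probabilistic argument. They condition a Gaussian field on its norm, and handle the conditioning with local limit theorems and density bounds.

### What is new

1. **One reduction serves all four regimes.** Proposition 1 involves no conditioning and no density estimates. Its probabilistic inputs are the weak law of large numbers, a variance computation and Jensen's inequality.
2. **The spectral work is a single estimate.** The reduction needs no eigenvalue asymptotics, thanks to inequality (3). Part (c) then follows from convergence of Riemann sums. Parts (a), (b) and (d) follow from Lemma 3.
3. **The result is stronger.** Part (d) without the hypothesis $r_n/\sqrt n\to\infty$, and the asymptotics of $\sigma_r$, confirm the conjectures of [4].

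Three ingredients are borrowed. We diagonalize $H_n$ as in [4]. The choice of $m$ in (2) is the mean-spherical condition of Lewis and Wannier [8], also used in [1]. The weight $W$ in (5) is the acceptance probability in the rejection sampler of Kent, Ganeiber and Mardia [7] for the Bingham distribution, whose complexity is studied in [9]. Here we use that weight to prove limit theorems. Everything we need from these sources is proved below.

## 2. Reduction to a bounded weight

We usually omit the dependence on $n$. Write $H_n=-\frac12\langle x,Ax\rangle$, where $A_{ik}=1/(2r)$ if the cyclic distance between $i$ and $k$ lies in $\{1,\dots,r\}$, and $A_{ik}=0$ otherwise. This symmetric circulant matrix has eigenvalues
$$
\alpha_j=\frac1r\sum_{k=1}^r\cos\frac{2\pi jk}{n}\in[-1,1],\qquad j\in I:=\mathbb Z\cap(-n/2,n/2].
$$
The traces of $A$ and $A^2$ give
$$
\sum_{j\in I}\alpha_j=0,\qquad \sum_{j\in I}\alpha_j^2=\frac n{2r}. \tag{1}
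$$
Let $(y_j)_{j\in I}$ be the coordinates of $x$ in a real orthonormal eigenbasis, with $(1,\dots,1)/\sqrt n$ as the eigenvector for $\alpha_0=1$. Then
$$
H_n=-\tfrac12\sum_{j\in I}\alpha_jy_j^2,\qquad T_n=|y|^2/n,\qquad S_n=\sqrt n\,y_0 .
$$

Define $m=m_n>0$ and $(c_j)_{j\in I}$ by
$$
c_j=\frac1{m+1-\alpha_j},\qquad \sum_{j\in I}c_j=n. \tag{2}
$$
There is exactly one such $m$, because the sum decreases continuously and strictly from $\infty$ to $0$ as $m$ runs over $(0,\infty)$. Since $0<c_j\le c_0=1/m$, equations (1) and (2) give the key inequality
$$
\sum_{j\in I}(c_j-1)^2\le\frac1m\sum_{j\in I}\frac{(c_j-1)^2}{c_j}
=\frac1m\sum_{j\in I}\Big(c_j-2+\frac1{c_j}\Big)=\frac{n-2n+n(m+1)}m=n. \tag{3}
$$

Put
$$
b_j=\frac{c_j-1}{\sqrt n},\qquad D=D_n=\sum_{j\in I}b_j\xi_j^2=\sum_{j\in I}b_j(\xi_j^2-1).
$$
The two expressions for $D$ agree by (2). By (3) and Jensen's inequality,
$$
\mathbb E D^2=2\sum_{j\in I}b_j^2\le2,\qquad \mathbb E\,e^{-D^2/4}\ge e^{-1/2}. \tag{4}
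$$

**Proposition 1.** *For every sequence $(r_n)$ and every bounded continuous $g:\mathbb R\to\mathbb R$,*
$$
\mu_n\Big[g\big(S_n\sqrt{m/n}\,\big)\Big]=\frac{\mathbb E\big[g(\xi_0)\,e^{-D^2/4}\big]}{\mathbb E\big[e^{-D^2/4}\big]}+o(1).
$$

*Proof.* Let $q(y)=|y|^{-2}\sum_j y_j^2/c_j$. This function is positive and constant on rays from the origin. We have $-H_n/T_n=\frac n2\,(m+1-q(y))$, so
$$
\mu_n(dy)\ \propto\ e^{-nq(y)/2}\,e^{-|y|^2/2}\,dy .
$$
Substitute $y=\sqrt{q(z)}\,z$. This map dilates each ray by a constant factor, so polar coordinates give $dy=q(z)^{n/2}\,dz$. Also $q(y)=q(z)$ and $|y|^2=\sum_j z_j^2/c_j$. The law of $z$ is therefore proportional to
$$
\big(q(z)\,e^{1-q(z)}\big)^{n/2}\,\prod_{j\in I}e^{-z_j^2/(2c_j)}\,dz_j .
$$
Up to a constant, the product is the law of $(\sqrt{c_j}\,\xi_j)_{j\in I}$. Write $|\xi|^2=\sum_{j\in I}\xi_j^2$. Since $S_n\sqrt{m/n}=y_0/\sqrt{c_0}$, we obtain the exact formula
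$$
\mu_n\Big[g\big(S_n\sqrt{m/n}\,\big)\Big]=\frac{\mathbb E\big[g(\sqrt Q\,\xi_0)\,W\big]}{\mathbb E W},
\qquad W=\big(Qe^{1-Q}\big)^{n/2}, \tag{5}
$$
where
$$
Q=\frac{|\xi|^2}{\sum_{j\in I} c_j\xi_j^2}=\frac{|\xi|^2}{|\xi|^2+\sqrt n\,D}.
$$
Note that $0<W\le1$, because $te^{1-t}\le1$ for $t>0$.

Let $o_P(1)$ denote a term tending to $0$ in probability. The variables $D_n$ are tight by (4), and $|\xi|^2/n=1+o_P(1)$. Hence
$$
\sqrt n\,(Q-1)=-\frac{D}{|\xi|^2/n+D/\sqrt n}=-D+o_P(1).
$$
Since $\log t+1-t=-\frac12(t-1)^2+O(|t-1|^3)$ near $t=1$, it follows that $\log W=-D^2/4+o_P(1)$.

Thus $W-e^{-D^2/4}$ and $g(\sqrt Q\,\xi_0)-g(\xi_0)$ tend to $0$ in probability. Both are bounded, so they tend to $0$ in $L^1$. The proposition now follows from (5) and the lower bound in (4). ∎

**Corollary 2.** *If $m\sqrt n\to\infty$, then $S_n\sqrt{m/n}\Rightarrow\mathcal N(0,1)$.*

*Proof.* Here $b_0=(1/m-1)/\sqrt n\to0$. The function $t\mapsto e^{-t^2/4}$ is Lipschitz, so by (4), replacing $D$ with $D'=D-b_0(\xi_0^2-1)$ changes the ratio in Proposition 1 by $o(1)$. As $D'$ is independent of $\xi_0$, the new ratio equals $\mathbb E\,g(\xi_0)$. ∎

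## 3. Fixed range: proof of (c)

For each $s>0$, convergence of Riemann sums gives
$$
F_n(s):=\frac1n\sum_{j\in I}\frac1{s+1-\alpha_j}\ \longrightarrow\ F(s):=\int_0^1\Big(s+1-\frac1r\sum_{k=1}^r\cos2\pi kt\Big)^{-1}dt .
$$
The function $F$ is continuous and strictly decreasing, with $F(\infty)=0$. Also $F(0+)=\infty$, because $1-\cos 2\pi kt=O(t^2)$. So $F(s)=1$ has a unique root, which is $\sigma_r^{-2}$ by definition.

Each $F_n$ is decreasing and $F_n(m_n)=1$, so $m_n\to\sigma_r^{-2}$. Corollary 2 gives $S_n/\sqrt n\Rightarrow\mathcal N(0,\sigma_r^2)$.

For $r=1$ we have $F(s)=((s+1)^2-1)^{-1/2}$. The root is $\sqrt2-1$, so $\sigma_1^2=\sqrt2+1$. ∎

## 4. The eigenvalue estimate

From now on $r\ge2$. Set $w_j=\alpha_j^2c_j$ for $j\in I$, and $w_j=b_j=0$ for $j\in\mathbb Z\setminus I$. The identity $\big((1+m)^2-\alpha_j^2\big)c_j=1+m+\alpha_j$ can be rewritten as
$$
(1+m)^2(c_j-1)=w_j+\alpha_j-m(1+m),\qquad j\in I. \tag{6}
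$$
Summing over $I$ and using (1) and (2), we get
$$
n\,m(1+m)=\sum_j w_j. \tag{7}
$$
By (1), the right side is at most $n/(2rm)$. So $m^2\le1/(2r)$, and **$m\to0$ whenever $r\to\infty$.**

We compare $w_j$ with
$$
h_j=\frac1{m+\kappa j^2}\quad(j\in\mathbb Z),\qquad\text{where}\quad
\kappa=\frac{2\pi^2}{n^2r}\sum_{k=1}^rk^2=\frac{\pi^2(r+1)(2r+1)}{3n^2}.
$$

**Lemma 3.** *We have $\sum_{j\in\mathbb Z}|w_j-h_j|=O(n/r)$, with an absolute constant.*

*Proof.* Let $u=r|j|/n$ and $t=\kappa j^2$, so that $t\ge2\pi^2u^2/3$. It suffices to prove $|w_j-h_j|=O\big(1/(1+u^2)\big)$, because $\sum_j(1+r^2j^2/n^2)^{-1}\le1+\pi n/r$. For $j=0$ we have $w_0=h_0$.

*Case $u>0.52$.* Here $h_j\le1/t=O(u^{-2})$. If $j\notin I$, then $w_j=0$. If $j\in I$, summing a geometric series gives
$$
|\alpha_j|\le\frac1{r\,|\sin(\pi j/n)|}\le\frac1{2u}\le\frac{25}{26}.
$$
So $c_j\le26$ and $w_j=O(u^{-2})$.

*Case $0<u\le0.52$.* Here $j\in I$ because $r\ge2$, and $\pi^2u^2/3<9/10$. Average the inequalities
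$$
\frac{\theta^2}2\Big(1-\frac{\theta^2}{12}\Big)\le1-\cos\theta\le\frac{\theta^2}2
$$
over $\theta=2\pi jk/n$, $1\le k\le r$. Since $|\theta|\le2\pi u$, this gives
$$
t\,(1-\pi^2u^2/3)\le1-\alpha_j\le t .
$$
Hence $1-\alpha_j\ge t/10$ and $0\le t-(1-\alpha_j)\le t^2/2$. It follows that
$$
0\le c_j-h_j=\big(t-(1-\alpha_j)\big)\,c_jh_j\le\frac{t^2}2\cdot\frac{10}t\cdot\frac1t=5 .
$$
Also $0\le c_j-w_j=(1+\alpha_j)(1-\alpha_j)c_j\le2$. So $|w_j-h_j|\le5$. ∎

Combining Lemma 3 with (7), we obtain
$$
n\,m(1+m)=\sum_{j\in\mathbb Z}\frac1{m+\kappa j^2}+O(n/r). \tag{8}
$$

## 5. Below the threshold: proof of (d)

By Euler's partial fraction expansion of $\coth$, the sum in (8) equals $\frac{\pi}{\sqrt{m\kappa}}\coth\big(\pi\sqrt{m/\kappa}\big)$. Since $1\le\coth x\le1+1/x$ for $x>0$, there is $\vartheta=\vartheta_n\in[0,1]$ such that
$$
m(1+m)=\sqrt{\frac{3}{m(r+1)(2r+1)}}+\frac{\vartheta}{nm}+O(1/r). \tag{9}
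$$

Suppose that $r\to\infty$ and $r^{4/3}/n\to0$. Put $a_n=m\,r^{2/3}$ and multiply (9) by $r^{2/3}$:
$$
(1+o(1))\,a_n=(1+o(1))\sqrt{\frac3{2a_n}}+\frac{\vartheta\,r^{4/3}}{n\,a_n}+o(1).
$$
The term containing $\vartheta$ is nonnegative, so no subsequence of $(a_n)$ tends to $0$. No subsequence tends to $\infty$ either, since the right side would then tend to $0$. Every limit point $a$ therefore satisfies $a=\sqrt{3/(2a)}$, and so $a_n\to(3/2)^{1/3}$.

In particular $m\sqrt n=a_n\,(n/r^{4/3})^{1/2}\to\infty$. Corollary 2 gives
$$
\frac{S_n}{r^{1/3}\sqrt n}=\frac{S_n\sqrt{m/n}}{\sqrt{a_n}}\ \Rightarrow\ \mathcal N\big(0,(2/3)^{1/3}\big).
$$

For the last assertion of the Theorem, fix $r$ and let $n\to\infty$ in (9). By Section 3, the number $\sigma_r^{-2}$ satisfies (9) with $\vartheta=0$, and it is at most $(2r)^{-1/2}$. The same argument then gives $\sigma_r^{-2}r^{2/3}\to(3/2)^{1/3}$ as $r\to\infty$. ∎

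## 6. At and above the threshold: proof of (a) and (b)

Suppose that $r/n^{3/4}\to\lambda\in(0,\infty]$. Now put
$$
a_n=m\sqrt n,\qquad \rho_n=\frac1{\kappa\sqrt n}\ \longrightarrow\ \rho:=\frac3{2\pi^2\lambda^2}\in[0,\infty).
$$

**The limit of $D$.** Dividing (8) by $\sqrt n$ gives
$$
(1+o(1))\,a_n=\frac1{a_n}+\sum_{j\ne0}\frac{\rho_n}{a_n\rho_n+j^2}+o(1). \tag{10}
$$
The sum is nonnegative and bounded, so $(a_n)$ stays in a compact subset of $(0,\infty)$. It therefore suffices to prove the claimed convergence along any subsequence on which $a_n\to a\in(0,\infty)$.

Along such a subsequence, dominated convergence shows that $h/\sqrt n\to d$ in $\ell^1(\mathbb Z)$, where
$$
d_0=\frac1a,\qquad d_j=\frac{\rho}{a\rho+j^2}\quad(j\ne0).
$$
By (10), $\sum_j d_j=a$. By (6), (1) and Lemma 3,
$$
\Big\|(1+m)^2\,b-\frac h{\sqrt n}\Big\|_{\ell^2}\le\frac{\|w-h\|_{\ell^1}}{\sqrt n}+\frac1{\sqrt{2r}}+m(1+m)\ \longrightarrow\ 0 .
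$$
So $b\to d$ in $\ell^2(\mathbb Z)$. The variables $\xi_j^2-1$ are orthogonal and have equal norms in $L^2$. Hence, in $L^2$,
$$
D\ \longrightarrow\ \sum_{j\in\mathbb Z}d_j(\xi_j^2-1)=\frac{\xi_0^2}a+V_a-a,
\qquad\text{where}\quad V_s:=\sum_{j\ne0}\frac{\rho\,\xi_j^2}{s\rho+j^2}\quad(s\ge0).
$$

**The limit law.** We have $S_n/n^{3/4}=S_n\sqrt{m/n}\,/\sqrt{a_n}$. By Proposition 1, this converges in law to $\xi_0/\sqrt a$ reweighted by $\exp\big(-(\xi_0^2/a+V_a-a)^2/4\big)$. As $V_a$ is independent of $\xi_0$, the limit has a density proportional to
$$
e^{-ax^2/2}\;\mathbb E\,e^{-(x^2+V_a-a)^2/4}=e^{-a^2/4}\;\mathbb E\Big[e^{aV_a/2}\,e^{-(x^2+V_a)^2/4}\Big]. \tag{11}
$$

It remains to remove $a$. For $s\ge0$,
$$
\mathbb E\,e^{-sV_a/2}=\prod_{j\ne0}\Big(\frac{j^2+a\rho}{j^2+(a+s)\rho}\Big)^{1/2}=\frac{\mathbb E\,e^{-(a+s)V_0/2}}{\mathbb E\,e^{-aV_0/2}} .
$$
By uniqueness of Laplace transforms, $\mathbb P(V_a\in dv)$ is proportional to $e^{-av/2}\,\mathbb P(V_0\in dv)$. Thus (11), as a function of $x$, is proportional to
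$$
\mathbb E\,e^{-(x^2+V_0)^2/4}. \tag{12}
$$
This does not depend on the subsequence.

If $\lambda=\infty$, then $V_0=0$ and (12) equals $e^{-x^4/4}$, whose integral is $\Gamma(1/4)/\sqrt2$. This proves (a).

If $\lambda<\infty$, then $Z_\lambda=\sqrt2\,\xi_0-V_0$ has density $f(t)=\frac1{2\sqrt\pi}\,\mathbb E\,e^{-(t+V_0)^2/4}$. So (12) is proportional to $f(x^2)$. This proves (b). ∎
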